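# Balloons and Hoops, BF Theory, and Non-Commutative Torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balloons are knotted spheres of codimension two, and hoops are loops in their complement. Bar-Natan conjectured that for ribbon balloons in 4-space, the expectation value of the Cattaneo–Rossi observable in BF theory is his tree-and-wheel valued invariant $\zeta=(\lambda;\omega)$. We evaluate this expectation value to all orders, for any number of balloons and hoops, ribbon or not, in every dimension from 4 up. The trees add up to the Magnus expansions of the hoops. The wheels add up to a non-commutative Reidemeister torsion of the complement.

For ribbon balloons the answer is $(\lambda;\bar\omega-\omega)$ in 4D and $(\lambda;-\bar\omega-\omega)$ in 5D, where the bar is the antipode. So the conjecture is true for trees and false for wheels, and the two dimensions together determine $\zeta$.

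*Notational conventions are collected in Section 8.2.*

**Contents.** 1. Introduction. 2. The Objects. 3. The Integrals. 4. The Trees. 5. The Wheels. 6. The Anomaly and the Other Gauges. 7. The Relation with $\zeta$. 8. Odds and Ends.

## 1. Introduction

**Riddle 1.1.** If an integral operator $N$ moves everything strictly upward, then its powers have zero trace and $\det(1-N)=1$. BF theory has a gauge in which its propagator moves everything upward, and its one-loop term is a determinant. How can that term see any knotting?

The solution is in Section 5.2, and it is the main idea of this paper.

In [BN1], Bar-Natan constructed an invariant $\zeta=(\lambda;\omega)$ of ribbon-knotted balloons and hoops in $\mathbb R^4$. Its trees $\lambda$ are free Lie series, one for each hoop, and its wheels $\omega$ form a series of cyclic words. Both are written with one letter for each balloon. He conjectured [BN1, Conjecture 8.1] that $\zeta$ is the BF expectation value of the observables of Cattaneo and Rossi [CR] on the balloons, times the holonomies along the hoops. He left open both the precise formulation and the non-ribbon case, where BF theory might have provided a new "Kontsevich integral" for 2-knots [BN2, BN3].

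We formulate the conjecture using the configuration space integrals of [CR]. After normalization, their sum is a pair $\zeta^{BF}$ of trees and wheels (Definition 3.2), defined for $n$-dimensional balloons in $\mathbb R^{n+2}$. To state its value, let $X$ be the complement of the balloons and $Y\subset X$ the wedge of their meridians $m_u$. Let $\rho$ be the representation of $\pi_1X$ by non-commutative power series with $\rho(m_u)=e^u$. Let $\ell$ be the logarithm of the torsion of $(X,Y)$ twisted by $\rho$, a series of cyclic words (Section 2.2).

**Theorem 1.2.** *For every $n\ge2$, every knotting $K$ of $n$-dimensional balloons and hoops in $\mathbb R^{n+2}$, and every choice of propagators,*
$$\zeta^{BF}(K)=\big((x\to\log\rho(x))_{x\text{ a hoop}};\ \ell(K)\big).$$

In particular $\zeta^{BF}$ is an isotopy invariant with rational coefficients, and it needs no ribbon condition. It sees only the simple homotopy type of $(X,Y)$ and the classes of the hoops.

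A ribbon knotting is built from small spheres and thin tubes, and the same instructions can be carried out in any dimension.

**Theorem 1.3.** *Let $K$ be a ribbon knotting of balloons and hoops with $\zeta(K)=(\lambda;\omega)$, and let $K^n$ be its realization by $n$-dimensional balloons (Section 7.2). Then*
$$\zeta^{BF}(K^n)=\big(\lambda;\ -\omega+(-1)^n\bar\omega\big).$$

Thus in 4D the tree part of the conjecture holds, while BF theory sees exactly the antisymmetric half of the wheels. The other half is seen in 5D, and $-2\omega$ is the sum of the two answers.

Much is known for a single balloon, where there is only one letter and everything commutes. Cattaneo and Rossi obtained invariants for odd $n$, and in degree 3 for $n=2$. Watanabe [Wa] related them to the Alexander polynomial for ribbon knots. Leturcq [Le] used Seifert hypersurfaces to identify them with the abelian torsion for $n\equiv1 \bmod 4$, and for even $n$ with special propagators. The one-letter part of our theorems, including the loss of half of $\omega$, should be credited to these works.

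The new content is the non-commutative theory of several balloons, which is the subject of the conjecture. Disjoint Seifert hypersurfaces need not exist there, and we use none. The closest earlier work is a lecture of Bar-Natan [BN2], which describes a semi-rigorous reduction to combinatorics in the ribbon case. The expectation that BF theory computes a torsion goes back to Schwarz [Sc]. Concentrating propagators near one direction is a known device; see for example [Po].

Sections 2 and 3 define the two sides of Theorem 1.2. Sections 4 and 5 prove it for well-placed links in a convenient gauge, and Section 6 removes these restrictions. Section 7 proves Theorem 1.3. The analysis of boundary faces is postponed to Section 8.

## 2. The Objects

### 2.1. Long balloons and hoops

Fix $n\ge2$ and a finite set $T$ of letters. Write points of $\mathbb R^{n+2}$ as $(t,s,z)$ with $s\in\mathbb R^n$, and call $t$ the vertical coordinate. Let $\Sigma$ be the disjoint union of copies $\Sigma_u$ of $\mathbb R^n$, for $u\in T$.

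Choose distinct constants $c_u$ and a smooth positive function $r(s)$ equal to $|s|$ for $|s|\ge1$. The *trivial link* is
$$f^0_u(s)=(0,s,c_ur(s)).$$
It is horizontal, and conical at infinity. Dividing $z$ by $r(s)$ turns it into parallel planes. For a single balloon we take $c_u=0$, as in [CR].

**Definition 2.1.** A *long link* is a smooth embedding $f\colon\Sigma\to\mathbb R^{n+2}$ that agrees with $f^0$ outside a compact set. Its complement $X$ has a base point far below the link. The meridian $m_u$ runs under the link to a far point of balloon $u$, rises vertically, and links that balloon once positively. The wedge of the meridians is $Y$. A *KBH* is a long link together with finitely many based loops in $X$, its hoops. Isotopies are compactly supported.

The balloons of [BN1] are spheres tied to $\infty$ by strings. To make them long, pull each along its string until it meets a small ball around $\infty$ in a standard disc, and remove that ball. Then $X$ is the complement of the balloons and strings, and the $m_u$ are the base meridians.

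### 2.2. Trees and wheels from topology

By Alexander duality, $Y\to X$ is a homology equivalence. By Stallings' theorem [St] it therefore induces isomorphisms on all nilpotent quotients of $\pi_1$. So there is a unique homomorphism
$$\rho\colon\pi_1X\to\exp FL\subset FA,\qquad \rho(m_u)=e^u.$$

For a square matrix $M$ over $FA$ with invertible constant term $M_0$, put
$$\operatorname{Ld}M=\operatorname{tr}\log(M_0^{-1}M)\in CW.$$
This is additive on products and on block triangular matrices. If $\gamma\in FL$, then $\operatorname{Ld}(\pm e^\gamma)=\operatorname{tr}\gamma$ has degree 1, so it vanishes in $CW^r$.

Let $(C,D)$ be a finite cochain complex of based free $FA$-modules. Write $D=d+\delta$, where $d$ is the constant term, and suppose $d$ has a contraction $k$. The equation $D^2=0$ gives
$$d(1+k\delta)=(1+k\delta)D. \tag{1}$$
Hence
$$\ell(C,D):=\operatorname{str}\log(1+k\delta)$$
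is the image under $\operatorname{Ld}$ of the Whitehead torsion [Mi]. It is independent of $k$ and additive in short exact sequences of based complexes. A change of basis changes it by the alternating sum of the $\operatorname{Ld}$'s. A single matrix $M$ from degree $j$ to degree $j+1$ has $\ell=(-1)^j\operatorname{Ld}M$.

**Definition 2.2.** $\ell(K)\in CW^r$ is $\ell$ of the cellular cochain complex of $(X,Y)$ twisted by $\rho$, with $X$ replaced by the compact exterior.

Torsions of this kind are studied for homology cylinders in [NSS].

## 3. The Integrals

### 3.1. Informal

The BF action is $\int\langle B,dA+\frac12[A,A]\rangle$. The observable of [CR] adds fields $\xi,\beta$ on $\Sigma$, with action $\int_\Sigma\langle\xi,d_A\beta+f^*B\rangle$. Here $\xi$ is expanded around a constant, which on $\Sigma_u$ we call $u$.

Everything is linear in $B$ and $\beta$. Up to a sign convention, integrating them out imposes
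$$dA+\tfrac12[A,A]=f_*\xi,\qquad d\xi+[f^*A,\xi]=0.$$
So the connected Feynman diagrams are trees, which solve these equations, and wheels, which compute their Jacobian.

### 3.2. Less informal

A *gauge* is a pair of top-degree forms $\theta$ on $S^{n+1}$ and $\eta$ on $S^{n-1}$, each of integral 1. The rotation-invariant pair is the one used in [CR].

Let $h$ be the operator on forms on $\mathbb R^{n+2}$ whose kernel is $\theta$ of the direction of $x-y$. Let $k$ be the operator on forms on each $\Sigma_u$ whose kernel is $\eta$ of the direction of $s-s'$. Their signs are fixed by requiring $dh+hd=1$ and $dk+kd=1$ on compactly supported forms. Let $f_*$ be multiplication by the delta form of the link, oriented so that $\mu:=hf_*1$ has integral 1 on meridians.

The *trees* are the terms obtained by iterating
$$A=h\big(f_*\xi-\tfrac12[A,A]\big),\qquad a=f^*A,\qquad \xi=u-k[a,\xi]. \tag{2}$$
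They have coefficients in $FL$. The *wheels* are the terms of
$$W=\sum_{j\ge1}\frac1j\operatorname{str}N^j\in CW,\qquad
N=\begin{pmatrix}-hA&hf_*\\ k\,\xi f^*&-ka\end{pmatrix}. \tag{3}$$
Here $N$ is the linearization of (2), with $\operatorname{ad}$ replaced by left multiplication on $FA$. The supertrace is integration of the kernel over the diagonal. Forms on $\Sigma$ have their usual parity, and forms on $\mathbb R^{n+2}$ the opposite one. The tadpole term $j=1$ is omitted.

Each term is a diagram with directed $\theta$-edges and $\eta$-edges, and three kinds of vertices:

- A *bulk vertex* lies in $\mathbb R^{n+2}$. It has two incoming $\theta$-edges and one outgoing $\theta$-edge.
- An *emitter* lies on $\Sigma$. It has a slot and an outgoing $\theta$-edge.
- An *absorber* lies on $\Sigma$. It has a slot, an incoming $\theta$-edge and an outgoing $\eta$-edge.

A *slot* holds either the letter $u$ or an incoming $\eta$-edge. A tree also has a root, where it is evaluated. The root lies in $X$ for $A$, and on $\Sigma$ for $a$ and $\xi$. A wheel has no root and exactly one directed cycle.

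A diagram stands for the integral of the product of its edge forms over the positions of its non-root vertices. These integrals converge, and $A$, $a$ and $\xi$ are smooth (Section 8.1). The expectation value of the conjecture is
$$\langle\mathcal O_K\rangle_{BF}=e^W\bigotimes_x\operatorname{hol}_A(x).$$
For a Lie algebra $\mathfrak g$ one substitutes elements of $\mathfrak g$ for the letters and takes traces in the adjoint representation, as in [BN1, Section 8.1].

### 3.3. The invariant $\zeta^{BF}$

A *family* over an interval $I$ consists of an isotopy of long links and closed forms $\theta$ on $S^{n+1}\times I$ and $\eta$ on $S^{n-1}\times I$ that restrict to gauges. Then $A,a,\xi,W$ become forms on the total spaces over $I$. Let $\mathrm{Inj}$ be the space of injective linear maps $\mathbb R^n\to\mathbb R^{n+2}$.

**Proposition 3.1.** *For every family,*
$$dA+\tfrac12[A,A]=\mathcal DA,\qquad d\xi+[a,\xi]=\mathcal D\xi,$$
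$$dW=\mathcal DW+W_\infty+\sum_{u\in T,\ j\ge1}\int_{\Sigma_u}(df)^*\alpha_j\ \operatorname{tr}\xi^j.$$
*Here $\mathcal D$ is a 1-form on $I$ with values in degree-raising derivations of $FL$, $W_\infty$ is a 1-form on $I$ with values in $CW$, and the $\alpha_j$ are closed $(n+1)$-forms on $\mathrm{Inj}\times I$. None of these depends on $f$. If the gauge is constant, $\mathcal D$ and $W_\infty$ vanish.*

*The anomaly $\alpha_j$ is the sum of the one-letter wheels of degree $j$ for a linear embedding, integrated over configurations modulo translations along the plane and dilations.*

The proof is in Section 8.1. In particular, $A$ is a flat connection on $X$.

The three terms of $dW$ call for three normalizations.

1. Let $F$ be the automorphism $u\mapsto\log\operatorname{hol}_A(m_u)$ of $FL$. Applying $F^{-1}$ expresses everything in terms of the actual holonomies around the balloons.
2. Subtract the value $W(f^0)$ of the trivial link.
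3. Subtract a local counterterm. In Section 6.1 we construct, for $j\ge2$, primitives $\beta_j$ of $\alpha_j$ on $\mathrm{Inj}$ that depend only on the gauge. Put $b_{uj}(f)=\int_{\Sigma_u}\big((df)^*\beta_j-(df^0)^*\beta_j\big)$.

**Definition 3.2.** With wheels taken in $CW^r$,
$$\zeta^{BF}(K)=\Big(\big(x\to F^{-1}\log\operatorname{hol}_A(x)\big);\ \ F^{-1}\big(W(f)-W(f^0)\big)-\sum_{u,\ j\ge2}b_{uj}(f)\operatorname{tr}u^j\Big).$$

**Comment 3.3.** These normalizations are mild. We will see that $F$ depends on the link only through an inner automorphism, which cyclic words do not feel. The counterterm touches only one-letter wheels, and for $n=2$ every primitive gives the same counterterm. In the setting of the next two sections, the raw integrals give the answer with no normalization at all.

## 4. The Trees

### 4.1. A gauge in which everything goes up

For $0<\epsilon<1$ consider the convex cones
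$$\mathcal C_\epsilon=\{|(s,z)|\le\epsilon t\}\subset\mathbb R^{n+2},\qquad
\mathcal C'=\{|(s_2,\dots,s_n)|\le s_1\}\subset\mathbb R^n.$$
A gauge is *$\epsilon$-narrow* if $\theta$ and $\eta$ are supported in the directions of these cones. In such a gauge the integrand of a diagram vanishes unless every edge vector lies in its cone. We refer to this as *causality*.

The function $\phi=t+s_1$ is positive on $\mathcal C_\epsilon\setminus0$. We also write $\phi$ for $\phi\circ f$. Call $f$ *upright* if:

- $\partial_t$ is nowhere tangent to the link;
- $\phi$ is a Morse function on $\Sigma$ with distinct critical values;
- the vertical line through each critical point meets the link only once.

**Lemma 4.1.** *Every long link is isotopic to an upright one.*

*Proof.* The normal field $\partial_t$ near infinity extends to a nowhere zero normal field. Indeed, the obstruction lies in $\pi_{n-1}(S^1)$, and for $n=2$ it is the self-intersection number of a sphere in $S^4$, which is zero.

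The compression theorem [RS] says that a nowhere zero normal field on a submanifold of $Q\times\mathbb R$ of dimension less than $\dim Q$ can be made vertical by an isotopy, relative to a region where it is already vertical. This gives the first condition. The other two follow by general position. ∎

*For the rest of Sections 4 and 5, $f$ is upright, the gauge is $\epsilon$-narrow, and $\epsilon$ is small in the following sense.*

First, no tangent plane of the link meets $\mathcal C_\epsilon\setminus0$. Then the set
$$\mathcal S=\{(s,s'):f(s)-f(s')\in\mathcal C_\epsilon\setminus0\}$$
is compact and misses the diagonal. To see this, note that $t$ is bounded on the link and vanishes far away, and that nearby pairs are excluded by the tangent condition. So there is a $\Lambda>0$ with
$$\phi(s)\ge\phi(s')+\Lambda\quad\text{on }\mathcal S. \tag{4}$$

Call $s$ *exposed* if it is not the first entry of a pair in $\mathcal S$. Exposed points form an open set that contains all far points. Our second requirement is that all critical points of $\phi$ are exposed. This holds for small $\epsilon$, since $\mathcal S$ shrinks to the set of vertical pairs.

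### 4.2. The flat connection

For any form $\chi$ on $\Sigma$ with values in a Lie algebra, let $\mathcal A(\chi)$ be the sum of the trees obtained by iterating $\mathcal A=h(f_*\chi-\frac12[\mathcal A,\mathcal A])$. We allow odd parameters, and require $\chi$ to be even in total. Thus $A=\mathcal A(\xi)$. Let $\Phi_\chi$ be the derivative of $\mathcal A$ at $\chi$.

**Lemma 4.2.** *With the root either in $X$ or on $\Sigma$,*
$$d\mathcal A+\tfrac12[\mathcal A,\mathcal A]=-\Phi_\chi\big(d\chi+[f^*\mathcal A,\chi]\big).$$

This too is proved in Section 8.1.

**Proposition 4.3.**

1. *$a=g^{-1}dg$ and $\xi=g^{-1}ug$, where $g\colon\Sigma\to\exp FL$ equals 1 outside a compact set.*
2. *If $p$ is exposed, then $A=\xi(p)\mu$ near $f(p)$, and $A$ vanishes along the vertical ray below $f(p)$.*
3. *The holonomy of $A$ is $\rho$.*

*Proof.* By Proposition 3.1, $d\xi+[a,\xi]=0$. So Lemma 4.2 shows that $a$ is flat. It vanishes at exposed points, so it has compact support. Since $\mathbb R^n$ is simply connected and has one end, $g$ exists. By causality $\xi=u$ for $s_1\ll0$, which gives the formula for $\xi$.

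Near an exposed point, $a=0$ and $\xi$ is constant. By causality, a tree rooted near $f(p)$ has all its leaves near $p$, so they all carry $\xi(p)$. Only the one-leaf tree survives. No tree can reach the vertical ray.

Applying part 2 at a far point gives $\operatorname{hol}_A(m_u)=e^u$, and this characterizes $\rho$. ∎

### 4.3. A chain map from the balloons to their complement

For an $FA$-valued form $\sigma$ on $\Sigma$, put
$$\Phi\sigma=\sum_{j\ge0}(-hA)^jhf_*\sigma,\qquad G=f^*\Phi,\qquad P=-\xi G,\qquad D=d+a+P.$$
The kernel of $G$ is smooth off the diagonal and supported in $\mathcal S$. Hence **$P$ has a smooth, compactly supported kernel, and it raises $\phi$ by at least $\Lambda$.**

**Proposition 4.4.** *$D^2=0$, and $(d+A)\Phi=-\Phi D$ on $X$.*

*Proof.* Differentiate Lemma 4.2 at $\chi=\xi$ in the direction $\sigma$, working in the Lie algebra $FL\ltimes FA$. With the root in $X$ this gives the second identity. With the root on $\Sigma$ it gives $(d+a)G+G(d+a)=G\xi G$. Since $d+a$ is flat and commutes with $\xi$, we get $D^2=-\xi G\xi G+\xi G\xi G=0$. ∎

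## 5. The Wheels

**Theorem 5.1.** *For an upright link and a sufficiently narrow gauge, $W=\ell(K)$ in $CW^r$.*

### 5.1. A Fredholm determinant

By causality, cycles made only of $\theta$-edges or only of $\eta$-edges contribute nothing. Every other cycle alternates between maximal $\theta$-paths and maximal $\eta$-paths. The $\theta$-paths, with the absorbers at their ends, add up to $\xi G$. The $\eta$-paths add up to $k_a=(1+ka)^{-1}k$. Therefore
$$W=-\operatorname{str}\log(1+k_aP).$$

Choose $\phi_0$ so negative that $\{\phi\le\phi_0\}$ is the half-space $\{s_1\le\phi_0\}$ in each $\Sigma_u$, and lies where $g=1$ and away from both projections of $\mathcal S$. Let $\Omega_0$ be the complex of smooth forms on $\Sigma$ that vanish on this set.

As $\eta$ is narrow, $k$ acts on $\Omega_0$ and contracts it. By (1), applied to the flat connection $a$, the operator $k_a$ contracts $(\Omega_0,d+a)$. Conjugate by $g$, and put $P'=gPg^{-1}$. Then $(d+P')^2=0$ and
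$$W=-\operatorname{str}\log(1+k'P'), \tag{5}$$
where $k'=gk_ag^{-1}$ is a contraction of $(\Omega_0,d)$.

**Lemma 5.2.** *Formula (5) holds for every continuous contraction $k'$ of $(\Omega_0,d)$.*

*Proof.* For two contractions $k_1,k_2$, put $\psi_i=1+k_iP'$. By (1), $S=\log(\psi_1\psi_2^{-1})$ commutes with $d$. It is a sum of words ending in $P'$, so it has a smooth kernel, compactly supported in the input variable. Thus $S=[d,k_1S]$ has zero supertrace, by Stokes' theorem. By cyclicity and the Baker–Campbell–Hausdorff formula, $\operatorname{str}S=\operatorname{str}\log\psi_1-\operatorname{str}\log\psi_2$. ∎

### 5.2. A finite determinant

*Solution of Riddle 1.1.* The balloons have a propagator too, and it cannot be made to increase $\phi$. The obstruction is one cohomology class for each critical point. So the determinant reduces to a finite one, indexed by the critical points.

Here are the details. Choose regular values $\phi_0<\phi_1<\dots<\phi_l$ with gaps less than $\Lambda$, and with $\phi_l$ above all critical values and above $\mathcal S$. Each band $\phi_i\le\phi\le\phi_{i+1}$ should contain at most one critical point, and the bands that do should be thin.

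Let $\Omega_i$ consist of the forms that vanish on $\{\phi\le\phi_i\}$, and put $\Omega_{l+1}=0$. By (4),
$$P'\Omega_i\subset\Omega_{i+1}.$$

The quotient $\Omega_i/\Omega_{i+1}$ is the relative de Rham complex of two consecutive sublevel sets. With real coefficients its cohomology is zero, unless the band contains a critical point of index $j$. In that case it is $\mathbb R$, in degree $j$.

Restriction of forms to a sublevel set has a continuous linear section [Se]. By the Čech–de Rham argument, the de Rham complex of a sublevel set is continuously homotopy equivalent to a finite-dimensional complex. So the filtration splits continuously, and each quotient contracts continuously onto its cohomology.

We use the homological perturbation lemma in the following form [Cr]. Let $\iota,\pi$ be chain maps between $(C,d_C)$ and $(\Omega,d)$ with $1-\iota\pi=[d,\kappa]$. Let $d+P'$ be another differential, with $\kappa P'$ nilpotent or pro-nilpotent. Then these data can be perturbed to data of the same kind for $d+P'$. The new differential on $C$ and the new map $C\to\Omega$ are
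$$D_C=d_C+\pi P'(1+\kappa P')^{-1}\iota,\qquad \iota'=(1+\kappa P')^{-1}\iota. \tag{6}$$

Apply the lemma first to the part of $d$ that strictly raises the split filtration. This gives a finite acyclic real complex $(C,d_C)$, with one basis vector of degree $j$ for each critical point of index $j$. It also gives continuous, filtration-preserving $\iota,\pi,\kappa$ relating $C$ to $(\Omega_0,d)$. Now apply the lemma to $P'$, and let $D_C$ and $\iota'$ be as in (6).

**Lemma 5.3.** $W=-\ell(C,D_C)$.

*Proof.* Let $k_C$ contract $(C,d_C)$, and use $k'=\kappa+\iota k_C\pi$ in (5). We have
$$1+k'P'=(1+\kappa P')(1+\iota'k_C\pi P').$$
The powers of $\kappa P'$ strictly raise the filtration, so their kernels vanish on the diagonal. Thus the first factor contributes nothing. By cyclicity the second contributes
$$\operatorname{str}\log(1+k_C\pi P'\iota')=\operatorname{str}\log\big(1+k_C(D_C-d_C)\big).\qquad∎$$

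### 5.3. The comparison with cells

Let $X_i=X\cap\{\phi\le\phi_i\}$. Then $X_0$ collapses to $Y$, and $X$ collapses to $X_l$. By the Morse theory of complements [GS, Proposition 6.2.1], $X_{i+1}$ is obtained from $X_i$ by attaching one $(j+1)$-handle if the band contains a critical point $p$ of index $j$, and none otherwise.

The core of this handle is an *arch* over the descending disc of $p$. To describe it, take a $j$-cube $\Delta$ in the descending manifold, with $\phi<\phi_i$ on $\partial\Delta$. Take a thin normal circle bundle over $\Delta$, cut it open along its bottom section, and extend both cut edges vertically down into $X_i$. Since the band is thin, $\Delta$ lies in a small neighbourhood of $p$ consisting of exposed points.

These handles give a finite CW pair $(Z,Y)$, filtered by level, that computes $\ell(K)$. By Proposition 4.3, integration over its cells with parallel transport is a chain map from $(\Omega(X),d+A)$ to the $\rho$-twisted cochains of $Z$.

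By causality, $\Phi$ sends $\Omega_i$ to forms that vanish on $X_i$. So Proposition 4.4 gives a filtered map
$$\Psi=\int\circ\ \Phi\circ g^{-1}\circ\iota'\ \colon\ (C,D_C)\longrightarrow C^{\bullet+1}(Z,Y;\rho),$$
which anticommutes with the differentials. Both sides have bases indexed by the critical points, and $\Psi$ is triangular.

**Lemma 5.4.** *The diagonal entry of $\Psi$ at $p$ is $\dfrac{e^{\xi(p)}-1}{\xi(p)}$, up to a sign and up to left and right factors in $\exp FL$.*

*Proof.* The entry depends only on the class in $H^j(\Omega_i/\Omega_{i+1})$ to which we apply $\int\Phi g^{-1}$. Represent the generator by $\sigma=d\chi_1\wedge\dots\wedge d\chi_j$. Here $\chi_q$ is a function of the $q$-th descending Morse coordinate that rises from 0 to 1 near zero, and $\sigma$ is cut off above the level $\phi_{i+1}$. The factors in $\exp FL$ come from $g(p)$ and from the path to the base point.

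Both $A$ and the image of $\Phi$ vanish along the vertical parts of the arch. On the cut-open tube $\Delta\times[0,1]$ we have $A=\xi(p)\mu$. There $\mu=d\vartheta$, with $\vartheta=0$ at one end and $\vartheta=1$ at the other. So we must compute $\int_\Delta\Pi\sigma$, where
$$\Pi\sigma=\int_{[0,1]}e^{\vartheta\xi(p)}\,\Phi\sigma.$$

The operator $\Pi$ has three properties.

- It commutes with $d$ up to sign. This follows from Proposition 4.4, since $D=d$ at exposed points and $\Phi\sigma$ vanishes at both ends of $[0,1]$.
- It moves supports by as little as we like if the tube is thin, by causality.
- Near $f(p)$ we have $A\wedge\mu=0$, so $\Phi1=\mu$. Hence $\Pi1=\int_0^1e^{\vartheta\xi(p)}d\vartheta=(e^{\xi(p)}-1)/\xi(p)$.

By Stokes' theorem,
$$\int_\Delta\Pi\sigma=\pm\int_{\partial\Delta}\Pi(\chi_1\,d\chi_2\wedge\dots\wedge d\chi_j).$$
By the second property, only the face on which $\chi_1=1$ contributes. After $j$ such steps we reach $\pm\Pi1$. ∎

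*Proof of Theorem 5.1.* By Lemma 5.4, $\Psi$ is an isomorphism. For $p\in\Sigma_u$ the element $\xi(p)$ is conjugate to $u$. So in $CW^r$, the $\operatorname{Ld}$ of the diagonal entry at $p$ is $\operatorname{tr}\log\frac{e^u-1}{u}$, whatever $p$ is.

On each balloon $\sum_p(-1)^{\operatorname{ind}p}=0$, this being the Euler characteristic of $\mathbb R^n$ relative to a half-space. So the change of basis contributes nothing. The shift of degree changes the sign, and Lemma 5.3 gives $\ell(K)=-\ell(C,D_C)=W$. ∎

## 6. The Anomaly and the Other Gauges

### 6.1. The anomaly is exact

Fix any gauge. Choose a family of gauges over $\epsilon\in(0,1]$ that equals the given one at $\epsilon=1$, and whose forms are supported in $\mathcal C_\epsilon$ and $\mathcal C'$ for $\epsilon<\frac12$. Such a family exists because any two gauges differ by exact forms. Put
$$\mathcal U=\big\{(L,\epsilon)\in\mathrm{Inj}\times(0,\tfrac12):\ L(\mathcal C'\setminus0)\cap(-\mathcal C_\epsilon)=\emptyset\big\}.$$
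The edge vectors around a cycle add up to zero. So by causality, $\alpha_j$ vanishes on $\mathcal U$.

**Proposition 6.1.** *For $j\ge2$ we have $\alpha_j=d\beta_j$ on $\mathrm{Inj}\times(0,1]$, where $\beta_j$ is exact on $\mathcal U$.*

*Proof.* We must show that $\alpha_j$ is zero in $H^{n+1}(\mathrm{Inj}\times(0,1],\mathcal U)$.

Let $\mathcal Z\subset\mathrm{Inj}$ be the set of $L$ for which $Le_1$ points straight down. It is a connected, co-oriented, closed submanifold of codimension $n+1$. Shrinking $\epsilon$ and $Le_2,\dots,Le_n$ preserves $\mathcal U$, and it pushes any compact subset of $(\mathrm{Inj}\setminus\mathcal Z)\times(0,\frac12)$ into $\mathcal U$. So these two spaces are weakly equivalent. By the Thom isomorphism, the cohomology group above is one-dimensional.

We test its elements on a spun kink. Take a single balloon, and a small kink in the horizontal ray, lying in the half-space with coordinates $(t,|s|,z)$. Its vertical projection has exactly one crossing. Spinning it around the axis $s=0$ gives a long knot $f^1$ that is isotopic to $f^0$. After a small perturbation, $f^1$ is upright.

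Fix a small $\epsilon$. The derivatives along an isotopy from $f^0$ to $f^1$ form a relative cycle $z$ of $(\mathrm{Inj}\times(0,1],\mathcal U)$. With one letter we have $\xi=u$, so Proposition 3.1 gives
$$W(f^1)-W(f^0)=\sum_{j\ge1}\langle\alpha_j,z\rangle\operatorname{tr}u^j.$$

By Theorem 5.1 the left side vanishes in degrees $j\ge2$. In degree 1 it is
$$\pm\int_{\Sigma\times\Sigma}\theta\big(f^1(s)-f^1(s')\big)\wedge\eta(s'-s).$$
The first factor is a Thom form for the set of vertical pairs. Before the perturbation this set is $\{(r_1v,r_2v):v\in S^{n-1}\}$, where $r_1\ne r_2$ are the parameters of the crossing. The direction of $s'-s$ has degree $\pm1$ on it, so the integral is $\pm1$.

Thus pairing with $z$ is nonzero, hence injective, and it kills $\alpha_j$ for $j\ge2$. ∎

The forms in Definition 3.2 are the restrictions of the $\beta_j$ to $\epsilon=1$. We order the orientations so that integration over $\Sigma_u$ commutes with $d$.

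**Remark 6.2.** For $n=2$, every primitive on $\mathrm{Inj}$ gives the same $b_{uj}$. Two primitives differ by a closed 2-form, which is integrated over the cycle $df-df^0$. After an isotopy this cycle lies in $\{L:\partial_t\notin\operatorname{im}L\}\simeq SO(3)$, and $H_2(SO(3);\mathbb R)=0$.

### 6.2. Proof of Theorem 1.2

Let $f'$ be upright and isotopic to $f$, and let $\epsilon_0$ be small for $f'$. Over $[\epsilon_0,1]$, use the above family of gauges together with an isotopy from $f'$ to $f$.

Solve $dF_\epsilon=\mathcal DF_\epsilon$ with $F_{\epsilon_0}=1$. By causality $\mathcal D=0$ for $\epsilon<\frac12$, because at infinity no $\theta$-path joins two points of the horizontal link (see Section 8.1). So $F_1$ does not depend on $f$.

By Proposition 3.1, $F_\epsilon^{-1}A$ is flat on the total space of the family. By Proposition 4.3, the holonomy of $A$ at $\epsilon=1$ is therefore $F_1\circ\rho$, up to an overall conjugation. So $F$ differs from $F_1$ by an inner automorphism, and $\operatorname{hol}_A=F\circ\rho$. This proves the tree part.

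Similarly $F_\epsilon^{-1}\xi$ is covariantly constant, so $F_\epsilon^{-1}\operatorname{tr}\xi^j=\operatorname{tr}u^j$ on all of $\Sigma_u\times[\epsilon_0,1]$. Now integrate the equation for $dW$, and subtract the same equation for the constant link $f^0$. The terms $W_\infty$ cancel. By Theorem 5.1, in $CW^r$ we obtain
$$F_1^{-1}\big(W(f)-W(f^0)\big)=\ell(K)+\sum_{u,\ j\ge2}\operatorname{tr}u^j\int_{\Sigma_u\times[\epsilon_0,1]}\big((df)^*\alpha_j-(df^0)^*\alpha_j\big).$$

By Stokes' theorem, the last integral is $b_{uj}(f)$ minus the corresponding quantity at $\epsilon_0$. At $\epsilon_0$ both $df'$ and $df^0$ take values in $\mathcal U$, where $\beta_j$ is exact, and they agree outside a compact set. So that quantity vanishes. Since $F$ and $F_1$ agree on cyclic words, the theorem follows. ∎

## 7. The Relation with $\zeta$

### 7.1. A closed formula for $J_u$

In [BN1], ribbon KBHs are built from trivial components and Hopf links by disjoint union, relabelling, deletion, hoop concatenation $hm$, balloon merging $tm$, and the re-routing $tha^{ux}$ of the string of $u$ along the hoop $x$. The last is the only operation that creates wheels. It acts on $\zeta$ by
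$$(\lambda;\omega)\longmapsto RC_u^{\lambda_x}\big(\lambda;\ \omega+J_u(\lambda_x)\big).$$
Here $C_u^{-\alpha}$ is the substitution $u\mapsto e^{-\alpha}ue^{\alpha}$, and $RC_u^\alpha$ is its inverse.

Let $E_u(w)$ be the sum of those terms of $w\in FA$ that end with the letter $u$. By [BN1, Remark 5.2], $J_u$ is characterized by three conditions: $J_u(0)=0$, its derivative at 0 is $\operatorname{div}_u=\operatorname{tr}E_u$, and
$$J_u(\log(e^\alpha e^\beta))=J_u(\alpha)+C_u^{-\alpha}J_u(RC_u^\alpha\beta). \tag{7}$$

**Lemma 7.1.** $J_u(\gamma)=\operatorname{tr}\log\big(1+E_u(e^\gamma)\big)$.

This is a form of the familiar relation between divergences and Fox Jacobians; compare [MS].

*Proof.* Only (7) needs checking. For $w'$ with constant term 1,
$$E_u(ww')=E_u(w)+wE_u(w'). \tag{8}$$
Put $w=e^\alpha$, $C=C_u^{-\alpha}$ and $\beta'=RC_u^\alpha\beta$. Write $e^{\beta'}=1+\sum_v\sigma_vv$ and apply $C$. This gives
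$$E_u(e^\beta)=C(\sigma_u)\,w^{-1}u\,(1+E_uw)=C(E_ue^{\beta'})\,w^{-1}(1+E_uw).$$
Hence, by (8),
$$1+E_u(we^\beta)=w\,C(1+E_ue^{\beta'})\,w^{-1}\,(1+E_uw).$$
Now take $\operatorname{tr}\log$. ∎

### 7.2. Ribbon presentations

A *ribbon presentation* has generators $m_u$ and $y_1,\dots,y_q$, a word $l_x$ for each hoop, and relations
$$y_i=w_iz_iw_i^{-1}.$$
Each $w_i$ is a word and each $z_i$ is a generator. Iterating $y_i\mapsto z_i$ must always lead to some $m_u$.

Its realization $K^n$ is obtained from the trivial link by adding a small unknotted $n$-sphere for each $y_i$, and joining it to the component $z_i$ by a thin tube that follows $w_i$.

The operations of [BN1] act on presentations as in [BN1, Definition 3.8]. Thus $hm$ concatenates two hoop words, and $tm$ identifies two meridians. Deleting a balloon erases its generators. The operation $tha^{ux}$ renames $m_u$ as a new generator $y_0$, introduces a new $m_u$, and adds the relation $y_0=l_xm_ul_x^{-1}$; geometrically, the new string is a thin tube along the hoop. So any expression for a ribbon KBH $K$ gives a presentation with $K^2=K$.

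Define the Fox matrix of a presentation by
$$M_{ij}=\delta_{ij}-\rho\Big(\frac{\partial(w_iz_iw_i^{-1})}{\partial y_j}\Big)
=\delta_{ij}-\rho(w_i)\frac{\partial z_i}{\partial y_j}+(\rho(y_i)-1)\,\rho\Big(\frac{\partial w_i}{\partial y_j}\Big).$$
Its constant term is unipotent.

**Proposition 7.2.** *If $\zeta(K)=(\lambda;\omega)$, then $\lambda_x=\log\rho(l_x)$ and $\omega=\operatorname{Ld}M$.*

*Proof.* We use induction on the expression for $K$. The claim is clear for the generators, where $M$ is empty. It is clearly preserved by unions, relabellings, hoop operations and $tm$.

Deleting balloon $u$ sets $u=0$. The rows of $M$ that belong to this balloon then involve only its own columns, where they form a unipotent block. The remaining block is the new Fox matrix.

Consider $tha^{ux}$, and keep the old $\rho$ for the moment. The new meridian is sent to $e^{-\lambda_x}e^ue^{\lambda_x}$, so the new representation is $RC_u^{\lambda_x}\circ\rho$. This settles the trees.

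Let $c$ be the column of Fox derivatives of the old relations with respect to the old meridian $m=m_u$. Before $RC_u^{\lambda_x}$ is applied, the new matrix is
$$\begin{pmatrix}M&c\\(e^u-1)\,\partial_yl_x&1+(e^u-1)\,\partial_ml_x\end{pmatrix}.$$
Its $\operatorname{Ld}$ is
$$\operatorname{Ld}M+\operatorname{tr}\log\big(1+(e^u-1)R\big),\qquad R=\partial_ml_x-\partial_yl_x\,M^{-1}c.$$

By (8), $E_u\circ\rho$ is a crossed homomorphism. It sends $m$ to $e^u-1$ and the other meridians to 0. By the relations, its values on the $y_i$ form the column $-M^{-1}c\,(e^u-1)$. Hence $R(e^u-1)=E_u(e^{\lambda_x})$. By cyclicity and Lemma 7.1, the added term is $J_u(\lambda_x)$. ∎

### 7.3. Proof of Theorem 1.3

The trees are given by Theorem 1.2 and Proposition 7.2.

For the wheels, the births of the small spheres and the additions of the tubes trace out a concordance from the trivial link to $K^n$. Its exterior $V$ has dimension $n+3$. It is built on the exterior of the trivial link, which collapses to $Y$, with a 1-handle for each $y_i$ and a 2-handle for each relation. So the twisted complex of $(V,Y)$ is $M$, in degrees 1 and 2. By Proposition 7.2,
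$$\ell(V,Y)=-\omega.$$

Turn $V$ upside down. It is then built on $X$ with handles of index $n+1$ and $n+2$. Since $\rho(w^{-1})=\overline{\rho(w)}$, the matrix is $\bar M^{\mathsf T}$, up to signs and group elements. So
$$\ell(V,X)=(-1)^{n+1}\bar\omega.$$
Additivity for the triple $(V,X,Y)$ gives
$$\ell(K^n)=\ell(V,Y)-\ell(V,X)=-\omega+(-1)^n\bar\omega.\qquad∎$$

### 7.4. Two examples

**Example 7.3.** The spun trefoil has the one relation $y=(my)m(my)^{-1}$. Here $M=1-e^u+e^{2u}$, so
$$\omega=\operatorname{tr}\log(2\cosh u-1)=\operatorname{tr}u^2+\cdots.$$
This series is even, so the BF wheels vanish in 4D, and they equal $-2\omega$ in 5D. Since $\operatorname{tr}(\operatorname{ad}u)^2\ne0$ on $\mathfrak{sl}_2$, the conjecture as stated fails for that Lie algebra.

More generally, the antipode exchanges adjoint and coadjoint traces. So for any Lie algebra with a non-degenerate invariant form, the 4D wheels of every ribbon KBH vanish.

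**Example 7.4.** Take four unknotted balloons, and a hoop that is an iterated commutator of their meridians, with $\lambda_x=[v_1,[v_2,[v_3,u]]]+\cdots$. Apply $tha^{ux}$. By Lemma 7.1, $\omega=\operatorname{tr}(v_1v_2v_3u)+\cdots$. So the 4D wheels begin with
$$\operatorname{tr}(v_3v_2v_1u)-\operatorname{tr}(v_1v_2v_3u).$$
This term is nonzero, and it disappears if the letters are made to commute.

## 8. Odds and Ends

### 8.1. The faces, and the proofs of Proposition 3.1 and Lemma 4.2

We use the standard compactified configuration spaces [AS, BT, CR]. Compactify $\mathbb R^{n+2}$ and $\Sigma$ radially. The link meets the sphere at infinity transversally, because its ends are conical. In the product of these spaces over all vertices, blow up the corners at infinity and then the diagonals.

The result is a compact manifold with corners, on which the directions of all edges are smooth. With the root kept at a finite position (in $X$ or on $\Sigma$), it is a smooth bundle over the positions of the root and over $I$. This gives convergence and smoothness.

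By Stokes' theorem, the differential of an integral is a sum over the faces of codimension one. On such a face, either a *cluster* of at least two vertices collides at a finite point, or a set of vertices goes to infinity.

**Lemma 8.1.** *After summing over diagrams, only two kinds of clusters contribute:*

1. *two vertices joined by one edge, other than an edge from an emitter to an absorber;*
2. *connected clusters on $\Sigma$ that contain the cycle and receive no $\theta$-edge from outside.*

*Proof.* On a face, the forms of the cluster's own edges are integrated over its configurations modulo translations and dilations. For a cluster on $\Sigma$, the link is replaced by its tangent plane, and only translations along that plane are used. The other edges see only the point of collision.

If the cluster is disconnected, translating one component leaves all edge directions unchanged, so the integral vanishes. Assume from now on that it is connected and not of the first kind.

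*Case 1: some vertex $v$ of the cluster receives a $\theta$-edge from outside.* Then $v$ is a bulk vertex or an absorber. It has at most two other edges, which are $\theta$-edges in the first case and $\eta$-edges in the second.

If just one of them lies in the cluster, then the cluster has at least three vertices. Moving $v$ along that edge leaves all directions unchanged, so the integral vanishes.

If both lie in the cluster, they run $v_1\to v\to v_2$. We use Kontsevich's involution [Ko], $v\mapsto v_1+v_2-v$. If $v$ moves in a space of dimension $m$, the involution changes the orientation by $(-1)^m$ and exchanges two forms of degree $m-1$. The total sign is $-1$, so the integral vanishes. No symmetry of $\theta$ or $\eta$ is needed.

*Case 2: no $\theta$-edge comes from outside.* Then the cluster lies on $\Sigma$, since bulk vertices have more incoming than outgoing edges. If it does not contain the cycle, it is a tree whose inputs are at least two slots. Summing over all ways of filling the slots puts the same even element $\xi$ in each of them. A Lie monomial of degree at least two in one even element vanishes. So does its linearization, which is what appears when the cycle enters through a slot. ∎

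**Contracted edges.** By the choice of signs in $h$ and $k$, a face of the first kind replaces the propagator of the contracted edge by the identity, with the sign given by the Leibniz rule. If the edge ends at the root, we get the terms $-\frac12[A,A]$ and $-[a,\xi]$ of $dA$ and $d\xi$.

For any other edge we get a diagram with one special vertex. Sum over all diagrams with the same contraction. According to the type of its outgoing edge, the special vertex then carries a polarization of one of the following, or of its linearization if it lies on the cycle:
$$-f_*[a,\xi]-[f_*\xi,A]+\tfrac12[[A,A],A],\qquad\qquad \tfrac12[[a,a],\xi]-[a,[a,\xi]]. \tag{9}$$
Both vanish, by the projection formula and the Jacobi identity. No tadpoles arise, since the collapse of a two-edge cycle is not a face of the first kind.

**Collapsed cycles.** The only inputs of a cluster of the second kind are slots. Summing over their fillings gives the one-letter wheels of the tangent plane, with $\xi$ as the letter. So these faces contribute $\sum_{u,j}\int_{\Sigma_u}(df)^*\alpha_j\operatorname{tr}\xi^j$.

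To find the degree of $\alpha_j$, split the degree of each edge into weights on its two ends. A $\theta$-edge has weight $n$ at its tail and 1 at its head. An $\eta$-edge has weight $n-1$ at its tail and 0 at its head. At every non-root vertex, the weights add up to the dimension in which that vertex moves. Dividing by translations and dilations removes $n+1$ dimensions, so $\alpha_j$ has degree $n+1$.

Apply Stokes' theorem to $\alpha_j$ itself. Its faces are the proper subclusters, and those of the first kind cancel by (9). A proper subcluster of the second kind has a nontrivial tree in one of its slots, and such a tree vanishes when there is only one letter. So $\alpha_j$ is closed.

**Faces at infinity.** Let a set $S$ of vertices go to infinity, and let $d_S$ be the sum of their dimensions. The forms of the edges that touch $S$ are pulled back from the product of $I$ with the configurations of $S$ on the conical link, modulo dilations. This product has dimension $d_S$ and does not depend on $f$. The total degree of these forms is $d_S$ plus the weights of their ends outside $S$.

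So the face vanishes unless every edge between $S$ and the rest is an $\eta$-edge leaving $S$. If the gauge is constant, the factor $I$ can be dropped and the face always vanishes.

In the remaining case, $S$ is either a whole wheel or a union of complete subtrees that end in $\eta$-edges. Whole wheels give $W_\infty$. Each subtree gives a form divisible by the volume form of $I$, so there can be only one subtree. Its effect is to replace the letter $u$ in one slot by a Lie series $\mathcal Du$ of degree at least 2. Summing over slots gives the derivation $\mathcal D$. Each such subtree contains a $\theta$-path from an emitter to an absorber, as used in Section 6.2. This proves Proposition 3.1. ∎

*Proof of Lemma 4.2.* By causality all vertices stay in a compact set, so there are no faces at infinity. Lemma 8.1 applies with $\chi$ in every slot.

Contracting the root edge gives $-\frac12[\mathcal A,\mathcal A]$. An emitter cannot collide with a root in $X$, and its collision with a root on $\Sigma$ contributes nothing by (4). Contractions between two bulk vertices cancel by the Jacobi identity.

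What remains acts on one leaf at a time. The Leibniz rule replaces $\chi$ by $d\chi$. The collision of an emitter with a bulk vertex replaces $\chi$ by $[f^*\mathcal A,\chi]$, with the relative sign given by the first expression in (9). The overall sign comes from $d\,hf_*\chi=-hf_*d\chi$ away from the link. ∎

### 8.2. Notational conventions

$FL$ and $FA$ are the degree-completed free Lie algebra and free associative algebra on $T$ over $\mathbb R$. All series are handled one degree at a time. $CW$ is the space of cyclic words, and $\operatorname{tr}\colon FA\to CW$ is the projection, combined with the matrix trace when applied to matrices. $CW^r$ is the quotient of $CW$ by degrees at most 1.

The antipode $w\mapsto\bar w$ is the anti-automorphism of $FA$ with $\bar u=-u$. Matrices and operators act on the left. Brackets and supertraces are graded. A contraction is a $k$ with $dk+kd=1$.

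Holonomy is ordered so that $\operatorname{hol}(xy)=\operatorname{hol}(x)\operatorname{hol}(y)$. Twisted cochains satisfy $c(w\tilde e)=\rho(w)c(\tilde e)$, so the coboundary from 1-cells to 2-cells is the Fox matrix.
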